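# Absorption of gravitational and electromagnetic waves by black hole remnants in metric-affine gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the wormhole remnants of quadratic and Born-Infeld metric-affine gravity absorb coupled gravitational and electromagnetic waves. If the perturbation stays bounded at the throat, both absorption cross sections vanish at every frequency. Quasibound states survive, with frequencies that grow as the square root of the multipole number. If the perturbation is only required to be normalizable, the gravitational cross section decays at least as $\omega^{-4/5}$ for every conservative junction condition, outside a set of frequencies of finite measure. We give the optimal coefficient in closed form. In neither case do gravitational waves approach the scalar spectrum.

## I. Introduction

Gravitational wave astronomy has renewed interest in compact objects without horizons, and in the ways their response to radiation differs from that of a black hole. Metric-affine gravity coupled to a Maxwell field provides natural examples. It contains charged wormholes with bounded curvature that lose their horizons at small charge and can be regarded as black hole remnants [1].

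Delhom, Macedo, Olmo and Crispino [2] computed numerically the absorption of a test scalar field by these remnants. They found narrow lines due to modes trapped at the throat, and a cross section approaching the geodesic capture area. They left the gravitational and electromagnetic problem open, expecting the gravitational spectrum to converge to the scalar one at high frequency.

Later studies of wormhole absorption concern test fields or other geometries [3]. For the present theory, Chen, Bouhmadi-López and Chen [4] derived axial perturbation equations and their eikonal limit for black holes. The theory maps to general relativity with Born-Infeld electrodynamics [5], for which master equations are known [6]. It has also been noted that gravitational waves follow the auxiliary metric [7]. To our knowledge, the absorption of these waves by remnants has not been determined.

We solve this problem for both parities and the whole remnant family. Bounded perturbations are totally reflected (Result 1), and their trapped modes obey a new frequency law (Result 2). If singular perturbations are admitted, we obtain the sharp high-frequency cross sections (Result 3).

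Section II presents the solutions. Section III treats rays, bounded waves and trapped modes, and Sec. IV the high-frequency limit. Sections V and VI contain implications and final remarks. We use signature $(-,+,+,+)$ and geometrized units. The letters $c,C$ denote positive constants independent of frequency and multipole number.

## II. Framework and solutions

Let $T_{\mu\nu}=F_{\mu\alpha}F_\nu{}^\alpha-\frac14g_{\mu\nu}F^2$. In Born-Infeld gravity the connection is that of $q=g+\epsilon R(q)$, with $\sqrt{-q}\,q^{-1}=\sqrt{-g}\,(1-2\epsilon T)g^{-1}$. Since $T$ is traceless and its square is proportional to the identity, the field equations reduce to

$$R_{\mu\nu}(q)=2T_{\mu\nu},\qquad q_{\mu\nu}=g_{\mu\nu}+2\epsilon T_{\mu\nu},\qquad dF=d{*_g}F=0. \tag{1}$$

The same two properties give Eq. (1) for the quadratic theory, on its branch connected to general relativity, when the coefficient of $R_{\mu\nu}R^{\mu\nu}$ is $-\epsilon/2$ (cf. [1]). Equation (1) is invariant under $F\to *_gF$, so we may take the charge $Q>0$ to be magnetic.

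We set the throat radius $r_c=(-\epsilon Q^2)^{1/4}$ to one and write $n=Q^2$. This is the parameter $n_s$ of Ref. [2] when its length $l_\epsilon$ equals the Planck length. The remnants have $0<n<1$ and

$$q=-h\,dt^2+\frac{dx^2}{h}+x^2d\Omega^2,\qquad g=\frac{r^2}{s}\Big(-h\,dt^2+\frac{dx^2}{h}\Big)+r^2d\Omega^2,$$

$$s=\sqrt{x^4+4},\qquad r^2=\frac{s+x^2}{2},\qquad h=1-\frac nx\int_0^x\frac{dx'}{r^2}. \tag{2}$$

The function $h$ is even and analytic, and $h_0\equiv h(0)=1-n\le h<1$. Thus $g$ is smooth at the throat $x=0$, whereas $q$ has a conical point there. Differentiating Eq. (2) gives

$$a\equiv2-2h+xh'=\frac{4n}{x}\int_0^x\frac{dx'}{s},\qquad \frac{4n}{s}\le a\le2n. \tag{3}$$

Primes denote $d/dx$, and a subscript $*$ denotes $d/dr_*=h\,d/dx$, with $r_*=0$ at the throat.

## III. Null rays and coupled waves

### A. Capture of null rays

Null geodesics of $g$ feel the potential $h/s$, whose maximum is $b_c^{-2}$. The equations below show that gravitational and electromagnetic rays feel instead $h/x^2$ and $hx^2/s^2$, as found for the axial sector in Ref. [4].

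The gravitational potential is repulsive everywhere, because

$$x^3(h/x^2)'=a-2\le-2h_0. \tag{4}$$

The derivative of the electromagnetic potential has the sign of $-\mathcal G$, where $\mathcal G=(2-a)s^2-16h$. We have $\mathcal G(0)<0<\mathcal G(\infty)$, and at any zero

$$x\mathcal G'=s^2\,[\,a-4n/s+2(2-a)\,]>0.$$

This potential therefore has a single maximum for $x>0$, at some $x_{\rm em}$. We call its value $b_{\rm em}^{-2}$. Since $x^2<s$, we have $b_{\rm em}>b_c$.

### B. Master equations

Perturbations are proportional to $e^{-i\omega t}$, with $\omega>0$, and to harmonics $Y$ with $\ell\ge1$. Put $\Lambda=\ell(\ell+1)$, $\lambda=\Lambda-2$ and $S_A=\varepsilon_A{}^B\nabla_BY$. Indices $a,b$ refer to the $(t,x)$ part of $q$, and $A,B$ to the unit sphere with metric $\gamma_{AB}$. We use the Regge-Wheeler (RW) gauge for $q$.

*Axial sector.* Let $\delta q_{aB}=j_aS_B$ and $\delta A_a=u_aY$, so that $\delta g_{aB}=(r^2j_a-2u_a/Q)S_B/s$. Define $p$ and $\Theta$ by $du=(\Lambda p/s)\,\varepsilon$ and $d(j/x^2)=\Theta\,\varepsilon$. The Maxwell and gravitational equations are

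$$\frac{x^2u_a+Qj_a}{s}=-\varepsilon_{ab}\nabla^bp,\qquad \varepsilon_{ab}\nabla^b(x^4\Theta-4Qp)+\lambda j_a=0 .$$

Hence $\lambda\chi=4Qp-x^4\Theta$, where

$$j_a=\varepsilon_{ab}\nabla^b\chi,\qquad u_a=-x^{-2}\varepsilon_{ab}\,(s\nabla^bp+Q\nabla^b\chi). \tag{5}$$

For $\ell=1$ this form of $j_a$ is a gauge choice. Taking curls gives

$$\nabla\!\cdot\!\Big(\frac{\nabla\chi}{x^2}\Big)=\frac{\lambda\chi-4Qp}{x^4},\qquad \nabla\!\cdot\!\Big(\frac{s\nabla p}{x^2}\Big)=\frac{\Lambda p}{s}-Q\,\frac{\lambda\chi-4Qp}{x^4}. \tag{6}$$

*Polar sector.* Let $\delta q_{ab}=H_{ab}Y$, $\delta q_{AB}=x^2KY\gamma_{AB}$ and $\delta A_B=Q\psi S_B$. Equation (1) gives

$$\delta g_{aB}=-\frac2s\nabla_a\psi\,\nabla_BY,\qquad \delta g_{AB}=\frac{r^2x^2K+2\Lambda\psi}{s}\,Y\gamma_{AB}.$$

The trace-free angular equation makes $H_{ab}$ traceless; for $\ell=1$ this is a gauge choice. Set $H=hH_{xx}$ and $k=H-(xK)'+xh'K/2h$. The $tt$, $tx$, $x\theta$ and $xx$ Einstein equations, followed by the Maxwell equation, are

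$$\begin{aligned}
&(xhk)'+\tfrac12\Lambda(H+K)=2n\Lambda\psi/s,\\
&\Lambda H_{tx}=-2x\dot k,\\
&(hH)'=\dot H_{tx}+hK'-4nh\psi'/s,\\
&-x^2\ddot K/h+(xh+\tfrac12x^2h')K'+2x\dot H_{tx}-(xhH)'+\tfrac12(\Lambda H-\lambda K)=2n(K-\Lambda\psi)/s,\\
&\nabla\!\cdot\!(x^2s^{-1}\nabla\psi)=x^4s^{-3}(\Lambda\psi-K).
\end{aligned}$$

Following Moncrief [8], define $D=\lambda+a$, $B=(xD)'=\lambda+4n/s$ and

$$\eta=\frac{K+2hk/\Lambda}{D},\qquad \varphi=\psi-\eta,\qquad \mu=\lambda\eta-\frac{4n\varphi}{s}.$$

The first equation becomes $K=2hx\eta'+\Lambda\eta+2h\mu/D$. Eliminating $H_{tx}$ and $H'$ from the fourth gives

$$-\frac{x^2}{h}\ddot\eta+\frac{xK'}2+\frac{(\Lambda-2h)(\Lambda\eta-K)}{4h}-\frac{BK}{2D}+\frac{2n(2xh\psi'+\Lambda\psi)}{sD}=0 .$$

Substituting $K$ here and in the Maxwell equation, we obtain

$$\begin{aligned}
\nabla\!\cdot\!(x^2\nabla\eta)&=W\mu-\frac{8nhx^4}{s^3D}\varphi,\\
\nabla\!\cdot\!\Big(\frac{x^2}{s}\nabla\varphi\Big)&=\frac{x^4}{s^3}\Big(\Lambda\varphi-\frac{2h\mu}{D}\Big)-\frac1s\nabla\!\cdot\!(x^2\nabla\eta),
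\end{aligned}\tag{7}$$

with $W=(\Lambda-2h-xh')/D+2hB/D^2$.

*Common form.* Let $(y_1,y_2;w_1,w_2)$ equal $(\chi,p;\lambda/x^2,4s/x^2)$ in the axial sector and $(\eta,\varphi;\lambda x^2,4nx^2/s)$ in the polar sector. Put

$$\Xi=(\Psi,\Phi)=(\sqrt{w_1}\,y_1,\sqrt{w_2}\,y_2),\qquad v=(\sqrt\lambda,-2\sqrt{n/s}\,).$$

Equations (6) and (7) make $\mathcal Q-\omega^2\int|\Xi|^2dr_*$ stationary, where

$$\mathcal Q=\int\big[h(w_1|y_1'|^2+w_2|y_2'|^2)+U\big]dx,$$

$$U=\frac{W}{x^2}|v\cdot\Xi|^2+\frac{\Lambda x^2}{s^2}|\Phi|^2-\frac{8\sqrt n\,hx^2}{Ds^{5/2}}\,{\rm Re}(\bar\Phi\,v\cdot\Xi). \tag{8}$$

In the axial sector $W=1$ and the last term is absent. Equivalently,

$$-\Xi_{**}+V\Xi=\omega^2\Xi,\qquad \Xi^\dagger V\Xi=hU+\sum_i\frac{(\sqrt{w_i})_{**}}{\sqrt{w_i}}|\Xi_i|^2. \tag{9}$$

These potentials agree with those of Ref. [6] specialized to Born-Infeld electrodynamics. For $\ell=1$ only $\Phi$ remains, and it is invariant under the residual gauge freedom.

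### C. Absorption of bounded waves

At infinity $\Psi$ and $\Phi$ are the gravitational and electromagnetic amplitudes. The conserved current $J={\rm Im}(\Xi^\dagger\Xi_*)$ measures the energy flux. As in Ref. [2], absorption means transmission from $x>0$ to $x<0$. If $\Gamma_{i\ell}$ is the absorbed fraction of an incident wave of type $i$, the cross section is [9]

$$\sigma_i=\frac{\pi}{2\omega^2}\sum_{\rm parities}\sum_\ell(2\ell+1)\Gamma_{i\ell},\qquad i={\rm gw},\ {\rm em}. \tag{10}$$

Let $\hat v$ be the unit vector along $v(0)$, and $\hat v_\perp$ an orthogonal unit vector. At the throat $|v|^2+2h_0=\Lambda$, and the polar $W$ equals $\Lambda/|v|^2$. Therefore

$$r_*^2V\to\frac{\Lambda}{h_0}\hat v\hat v^T+\varsigma(\varsigma+1)\,\hat v_\perp\hat v_\perp^T,$$

with $\varsigma=1$ in the axial sector and $\varsigma=0$ in the polar sector. The throat is a regular singular point with even coefficients. Define $\nu>\ell$ by $\nu(\nu+1)=\Lambda/h_0$. A basis of solutions has the following leading behavior.

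| Sector | Regular | Singular |
|---|---|---|
| both, $\ell\ge1$ | $x^{\nu+1}\hat v$ | $x^{-\nu}\hat v$ |
| axial, $\ell\ge2$ | $x^2\hat v_\perp$ | $x^{-1}\hat v_\perp$ |
| polar, $\ell\ge2$ | $x\,\hat v_\perp$ | $\hat v_\perp$ |

Call a perturbation *bounded* if, in some gauge, the components of $\delta g$ and $\delta F$ stay bounded as $x\to0$. The formulas of Sec. III B show that the regular solutions are bounded. (For $\ell=1$, choose $\chi$ or $\eta$ with the same power of $x$ as $p$ or $\varphi$.) We now show that no other solution is.

*Axial sector.* The component $\delta F_{tx}\propto p/s$ is gauge invariant. Its boundedness gives $\Phi=O(1/x)$, which excludes $x^{-\nu}$. For the $x^{-1}$ solution, $p\to p_0\neq0$ and $\chi\to4Qp_0/\lambda$. Equation (5) then gives

$$|u_x|\simeq\frac{\omega\,(2+4n/\lambda)|p_0|}{h_0x^2}.$$

But the RW value of $u_x$ differs from its value in the bounded gauge by $Q\xi'$, where $\xi$ is the bounded amplitude in $\delta g_{AB}=2r^2\xi\,\nabla_{(A}S_{B)}$. Thus $\int_x^1u_x\,dx$ must stay bounded, which excludes this solution.

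*Polar sector.* In a general gauge, $\delta q$ also contains $\delta q_{aB}=j_a\nabla_BY$ and a term $2x^2G\nabla_A\nabla_BY$, which we omit for $\ell=1$. By Eq. (1), a bounded perturbation has bounded $H_{ab}$, $j_a$, $x^2K$ and $\psi$. The function $G$ is also bounded, since the trace-free part of $\delta q_{AB}$ is $x^2/r^2$ times that of $\delta g_{AB}$. Passing to the RW gauge leaves $k$ unchanged and gives

$$\psi_{\rm RW}=\psi+G,\qquad D\eta=\frac{2hk}{\Lambda}+K-\frac{2h}{x}(j_x-x^2G').$$

Hence $x^2\eta$ has the form $f_1+xf_2'$ with $f_1,f_2$ bounded. Integrating by parts, its average over $[x,2x]$ is bounded, and so is that of $x^2\varphi$. The $x^{-\nu}$ solution has $x^2\varphi\propto x^{1-\nu}$ and is excluded. For the remaining singular solution $\hat v_\perp\propto(\sqrt{2n},\sqrt\lambda)$, so $\psi_{\rm RW}=\eta+\varphi\propto1/x$ with a nonzero coefficient. It is excluded too.

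Every regular solution has $\Xi=O(x)$ and $\Xi_*=O(1)$, so $J=0$. A regular solution with no incoming wave thus has no outgoing wave, and vanishes. Counting dimensions, we arrive at:

**Result 1.** *For every $0<n<1$, $\omega>0$ and $\ell\ge1$, a wave incident from $x>0$ has a unique bounded response, up to gauge. It is totally reflected and vanishes for $x<0$. Hence*

$$\sigma_{\rm gw}(\omega)=\sigma_{\rm em}(\omega)=0 .$$

The bounded polar response with $\ell\ge2$ has $\psi_{\rm RW}(0^+)\ne0$, unless it is the $x^{\nu+1}$ solution. It is therefore generically discontinuous at the throat. This motivates the weaker condition studied in Sec. IV.

### D. Trapped modes

The singular solutions have infinite norm or infinite $\mathcal Q$. Bounded waves therefore evolve with the Friedrichs operator $\mathsf H$ of $\mathcal Q$. For large $\ell$, Eq. (8) gives

$$U=[1+O(1/\ell)]\Big(\frac{|v\cdot\Xi|^2}{x^2}+\frac{\Lambda x^2}{s^2}|\Phi|^2\Big)\ge0 .$$

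Restrict to $0<x<1$ with a Dirichlet wall, and let $\omega_N^2$, $N=0,1,\dots$, be the eigenvalues. We compare them with the eigenvalues $e_N$ of the scalar form $\int w_2(h|y_2'|^2+\Lambda x^2|y_2|^2/s^2)\,dx$.

The scalar problem has potential $\varsigma(\varsigma+1)/r_*^2+h\Lambda x^2/s^2+O(1)$. After rescaling $r_*$ by $\ell^{-1/2}$, the second term converges locally to a harmonic potential and is bounded below by a multiple of it. Min-max then gives the radial oscillator levels, $e_N/\ell\to h_0^{3/2}(2N+\varsigma+\frac32)$.

Trial functions with $v\cdot\Xi=0$ give $\omega_N^2\le[1+O(1/\ell)]e_N$. Conversely, $\|\Psi\|^2\le C(\mathcal Q+\|\Phi\|^2)/\Lambda$, so $\Psi$ carries a fraction $O(1/\ell)$ of the squared norm on the span of the first $N+1$ eigenfunctions. Dropping the nonnegative terms that contain $\Psi$ gives the reverse inequality.

To estimate lifetimes, suppose that $V-\omega^2\ge c\ell^2$ on a fixed interval with consecutive thirds $I_1,I_2,I_3$. Then $(|\Xi|^2)_{**}\ge2c\ell^2|\Xi|^2$. The maximum principle, with Eq. (9) for the derivative, gives

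$$\sup_{I_2}(|\Xi|+|\Xi_*|)\le Ce^{-c\ell}\big(\|\Xi\|_{I_1}+\|\Xi\|_{I_3}\big). \tag{11}$$

Apply this on $[\frac14,1]$ and cut the eigenfunction off in $I_2$. We obtain a unit vector with $\|(\mathsf H-\omega_N^2)\Xi\|\le Ce^{-c\ell}$, as in the usual quasimode construction [10]. By Duhamel's formula, its evolution from rest differs from $\cos(\omega_Nt)\,\Xi$ by at most $Ct^2e^{-c\ell}$.

**Result 2.** *For fixed $N$ and $\ell\to\infty$, there are waves that remain trapped at the throat for times exponentially long in $\ell$, with*

$$\omega_N^2=(1-n)^{3/2}\,\ell\,\big(2N+\varsigma+\tfrac32\big)\,[1+o(1)]. \tag{12}$$

## IV. High-frequency results

### A. Transmitting junctions

We now require only that $\Xi$ be square integrable near the throat, the standard criterion for dynamics on static singular backgrounds [11]. According to the table, axial and dipole waves remain totally reflected. Polar waves with $\ell\ge2$ behave on each side as

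$$\Xi=(c_0+c_1r_*)\hat v_\perp+O(x^2).$$

A *junction* is a self-adjoint boundary condition relating $c_0,c_1$ on the two sides. It may depend on $\ell$, but not on $\omega$. The *smooth junction* makes $c_0$ and $c_1$ continuous. Since $J={\rm Im}(\bar c_0c_1)$, transmission requires $c_0\ne0$, and hence a pole in $\psi_{\rm RW}$.

**Result 3.** *For every junction there is a set of frequencies of finite measure such that, as $\omega\to\infty$ outside it,*

$$\sigma_{\rm gw}\le[1+o(1)]\,\frac{\pi}{60}\Big(\frac52\Big)^{4/5}\Gamma\Big(\frac25\Big)^2\,n\,b_{\rm em}^{12/5}\,\omega^{-4/5}. \tag{13}$$

*For the smooth junction equality holds, and $\sigma_{\rm em}\to\pi b_{\rm em}^2/2$.*

The numerical prefactor is approximately $0.536$. The rest of this section derives Result 3.

Let $\Xi^{\rm rec}$ be the real solution that behaves as $x^{\nu+1}\hat v$, and let $\alpha=(\alpha_1,\alpha_2)$ be its incoming amplitude. Extended by zero to $x<0$, it satisfies every junction. The transmission matrix therefore annihilates $\alpha$ and has rank at most one. With $\Gamma_\ell=\Gamma_{{\rm gw},\ell}+\Gamma_{{\rm em},\ell}\le1$, this gives the exact relation

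$$\Gamma_{{\rm gw},\ell}=\beta_\ell\,\Gamma_\ell,\qquad \beta_\ell=\frac{|\alpha_2|^2}{|\alpha|^2}. \tag{14}$$

The factor $\beta_\ell$ is independent of the junction. Put $b=\ell/\omega$. We will show that, for some $\delta_0>0$ and $\sqrt\omega\le\ell\le(b_{\rm em}+\delta_0)\omega$,

$$\beta_\ell\le Cb^{2/5}\omega^{-4/5},\qquad \beta_\ell\simeq\frac{n}{25}\Big(\frac52\Big)^{4/5}\Gamma\Big(\frac25\Big)^2b^{2/5}\omega^{-4/5}. \tag{15}$$

The asymptotic formula holds uniformly when $b$ is bounded away from zero.

### B. Inner region

Write $\langle x\rangle=\sqrt{1+x^2}$. In the polar sector $\lambda W=\Lambda+O(\langle x\rangle^{-1})$, and

$$V=\frac{hW}{x^2}vv^T+{\rm diag}\Big(0,\frac{h\Lambda x^2}{s^2}\Big)+O(\langle x\rangle^{-3}). \tag{16}$$

Take $1\le X\le C\ell^{1/5}$, with $V\le\omega^2/2$ for $x\ge X$, and put $\Delta=X^3/\ell$. For $x\le X$ the diagonal entries of the explicit part of Eq. (16) differ by $hx^{-2}[4\Lambda/s^2+O(1)]$. That part is therefore diagonalized by a rotation through an angle $\theta$ that is even in $x$, with

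$$\theta=O(\langle x\rangle^3/\ell),\qquad \theta'=O(x\langle x\rangle/\ell).$$

Its larger eigenvalue is $V_+=hx^{-2}[\Lambda+O(\langle x\rangle^2)]$, and Eq. (4) gives $-V_+'\ge cV_+/x$. The smaller one differs by $O(1)$ from $V_-\equiv h\Lambda x^2/s^2$.

Let $f_\pm$ and $\Pi_\pm$ be the rotated components of $\Xi$ and $\Xi_*$. They obey

$$f_{\pm*}=\Pi_\pm\pm\theta_*f_\mp,\qquad \Pi_{\pm*}=(V_\pm-\omega^2)f_\pm\pm\theta_*\Pi_\mp+O(|\Xi|).$$

As in Morawetz-type resolvent estimates [12], define $N_\pm^2=|\Pi_\pm|^2+\omega^2|f_\pm|^2$ and $E_\pm=N_\pm^2-V_\pm|f_\pm|^2$. Then

$$\big|E_{\pm*}+V_{\pm*}|f_\pm|^2\big|\le C|\theta'|\big(N_+N_-+V_\pm|f_+f_-|\big)+\frac C\omega N_\pm(N_++N_-). \tag{17}$$

Suppose $V_-\le(1-\delta)\omega^2$ on $[x_1,X]$. On this interval set

$$P=\sup N_-,\qquad M^2=\sup|E_+|+\int V_+|f_+|^2\frac{dx}{x}.$$

We have $N_+\le M+\sqrt{V_+}\,|f_+|$, so the Cauchy-Schwarz inequality gives

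$$\int\Big(|\theta'|+\frac1\omega\Big)N_+\le C\Delta M,\qquad \int|\theta'|V_+|f_+f_-|\le C\Delta MP,\qquad \int\frac{N_+^2}{\omega}\le C\Delta M^2 .$$

For the lower sign in Eq. (17), $E_-$ is comparable to $N_-^2$ and $\int|V_-'|\le C\omega^2$, so Gronwall's inequality applies. For the upper sign we integrate and use $-V_+'\ge cV_+/x$. The results are

$$P\le C\big[\min\{N_-(x_1),N_-(X)\}+\Delta M\big],\qquad M\le C\big[N_+(X)+|E_+(x_1)|^{1/2}+\Delta P\big]. \tag{18}$$

If $b\le b_{\rm em}-\delta_0$ we may take $x_1=0$. Square-integrable solutions have $f_+=O(x^2)$ and $\Pi_+=O(x)$, so $E_+(0)=0$. For $\Xi^{\rm rec}$ also $N_-(0)=0$, and Eq. (18) yields

$$N_-(X)\le C\Delta\,N_+(X). \tag{19}$$

If $|b-b_{\rm em}|\le\delta_0$, choose $x_{\rm em}<x_1<x_2$ with $h/x^2>b^{-2}$ on $(0,x_2]$. For small $\delta_0$ this is possible with $V_-\le(1-\delta)\omega^2$ beyond $x_1$. With $d\tau=\ell\,dr_*/x$, the vector $(\Xi,x\Xi_*/\ell)$ obeys a first-order system with matrix $\mathcal A(x)+O(1/\ell)$. Here $d\mathcal A/d\tau=O(1/\ell)$, and $\mathcal A$ has eigenvalues

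$$\pm\sqrt{h-x^2/b^2},\qquad \pm\sqrt{hx^4/s^2-x^2/b^2}.$$

On $[0,x_2]$ the first positive one exceeds the real parts of the other three by a fixed gap.

We use the standard invariant-cone argument [13]. Split off the dominant eigenvector and use a Lyapunov norm on the complement. The ratio $\rho$ of the complementary component to the dominant one satisfies

$$d\rho/d\tau\le-c\rho+C(1+\rho)^2/\ell .$$

For $\Xi^{\rm rec}$ we have $\rho=O(1/\ell)$ as $x\to0$, and hence on all of $(0,x_2]$. It follows that $N_-(x_1)\le CN_+(x_1)/\ell$ and $|E_+(x_1)|\le CN_+(x_1)^2/\ell$. Moreover, $|f_+|$ increases on $[x_1,x_2]$, so $N_+(x_1)\le CM$. Equation (18) again gives Eq. (19).

### C. Outer region

For $x\ge X$ put $\kappa_i=(\omega^2-V_{ii})^{1/2}$ and $\Sigma_i=\int\kappa_i\,dr_*$. Define amplitudes by

$$\Xi_i=\kappa_i^{-1/2}\sum_\pm A_i^\pm e^{\pm i\Sigma_i},\qquad \Xi_{i*}=i\kappa_i^{1/2}\sum_\pm(\pm A_i^\pm)e^{\pm i\Sigma_i}.$$

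Equation (9) becomes

$$A^\pm_{2*}=\frac{\kappa_{2*}}{2\kappa_2}A_2^\mp e^{\mp2i\Sigma_2}\pm\frac{V_{12}\,\Xi_1}{2i\sqrt{\kappa_2}}\,e^{\mp i\Sigma_2}, \tag{20}$$

together with the same equation for $1\leftrightarrow2$. The coefficients have integrals $O(b/X^2)$ over $[X,\infty)$. With Eq. (19), and an error $O(\Delta)$ from undoing the rotation, this gives

$$\sqrt{\beta_\ell}\le C\,(X^3/\ell+b/X^2).$$

Choosing $X=L\equiv(\ell^2/\omega)^{1/5}$ proves the bound in Eq. (15).

For the asymptotic formula, take $X=zL$ with $z$ fixed and let $\omega\to\infty$. For $x\ge X$, Eq. (16) gives

$$\frac{V_{12}}{2\omega}\simeq-\frac{\sqrt n\,b}{x^3},\qquad \Sigma_1-\Sigma_2={\rm const}+\frac{2b^2\omega}{5x^5}+o(1),$$

while $A_1^\pm$ are constant up to relative errors $o(1)$. The first term of Eq. (20) is of higher order. So is the term with phase $\Sigma_1+\Sigma_2$, after one integration by parts. Therefore

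$$\frac{|\alpha_2|}{|\alpha_1|}=\sqrt n\,b\,\Big|\int_{zL}^\infty e^{2ib^2\omega/5x^5}\frac{dx}{x^3}\Big|+\frac{b}{L^2}\big[O(z^3)+o(1)\big].$$

Let $z\to0$, substitute $u=2b^2\omega/5x^5$, and use $\int_0^\infty u^{-3/5}e^{iu}du=e^{i\pi/5}\Gamma(2/5)$. This completes Eq. (15).

### D. Sum over partial waves

*Above the barrier.* Take the smooth junction and $\delta\le b\le b_{\rm em}-\delta$. Consider a unit electromagnetic wave incident from $x>0$. All asymptotic amplitudes are at most one, by unitarity. For large fixed $X$, Eq. (20) changes them by $O(X^{-2})$ in $|x|\ge X$.

Apply Eq. (18) with $x_1=0$ on each side. It bounds $P$ and $M$ by the data at $\pm X$. The pair $(f_-,\Pi_-)$ is continuous at the throat, so it solves the scalar equation with potential $V_-$ across $[-X,X]$, with a source of integrated relative size $O(\Delta)$. There is no turning point, and one integration by parts bounds the reflection by $O(1/\omega)+O(\Delta)$. Letting $\omega\to\infty$ and then $X\to\infty$ gives $\Gamma_\ell\to1$.

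*Below the barrier.* Take any junction and $b\ge b_{\rm em}+\delta$. Choose an interval just to the right of $x_{\rm em}$ on which $V-\omega^2\ge c\ell^2$, together with its mirror image. For a unit incident wave, let $m$ be the supremum of $|\Xi|+|\Xi_*|$ over the two middle thirds.

On and beyond the interval, $-V_*\ge c\ell^2/x^3$ as a matrix. The quantity $|\Xi_*|^2+\Xi^\dagger(\omega^2-V)\Xi$ has derivative $-\Xi^\dagger V_*\Xi$ and is at most $4\omega^2$ at infinity. Integrating outward from $I_2$ gives $\|\Xi\|_{I_3}\le C(1+m)$, and likewise on the other side.

Cutting $\Xi$ off in the middle thirds gives $\|\Xi\|_{I_1}\le Cm/d$. Here $d$ is the distance from $\omega^2$ to the spectrum of the enclosed region with Dirichlet walls. Equation (11) now reads

$$m\le Ce^{-c\ell}(1+m+m/d).$$

If $d\ge e^{-c\ell/2}$, then $m$ and $\Gamma_\ell$ are exponentially small in $\ell$.

Since $V\ge-C$, the enclosed region has $O(\ell)$ eigenvalues below $C\ell^2$. A change of junction alters this count by at most two. The excluded frequencies, summed over $\ell$, thus have finite measure (cf. [14]). Letting $\delta\to0$ slowly enough as $\omega\to\infty$ gives a single exceptional set of finite measure.

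*The sum.* Insert Eq. (14) in Eq. (10). Multipoles with $\ell\le\sqrt\omega$ contribute $O(1/\omega)$. By Eq. (15), the remaining ones with $b<\delta$ or $|b-b_{\rm em}|<\delta$ contribute at most $C\delta\,\omega^{-4/5}$. The rest form a Riemann sum for $\pi\int_0^{b_{\rm em}}b\,\beta\,\Gamma\,db$. Using $\Gamma\le1$ in general and $\Gamma\to1$ for the smooth junction, we obtain Eq. (13) and its equality case. Replacing $\beta$ by $1-\beta$ gives the limit of $\sigma_{\rm em}$. This proves Result 3.

## V. Phenomenological implications

The scalar cross section of Ref. [2] approaches the capture area $\pi b_c^2$. The gravitational one is zero for bounded waves, and otherwise tends to zero outside the exceptional set. The expected convergence of the two spectra does not occur.

The exponent $4/5$ has a simple origin. Gravitational rays are always turned back, by Eq. (4). Energy can cross only through conversion into electromagnetic waves, the effect known for charged black holes [15]. Here the two light cones differ, and conversion is coherent only at distances $x\gtrsim(b^2\omega)^{1/5}$, where the background field is weak.

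The trapped frequencies also distinguish the fields. They grow as $\sqrt\ell$, rather than linearly as for the scalar, because the electromagnetic ray potential vanishes at the throat. For bounded waves these modes produce no absorption lines. Finally, the quadratic and Born-Infeld theories share Eq. (1), so these spectra cannot tell them apart.

## VI. Discussion and final remarks

We have extended the absorption problem for metric-affine remnants from a test scalar to the dynamical fields of the theory. The throat transmits gravitational or electromagnetic energy only if the linear perturbation diverges there. Even then, only one polar channel is open, and the gravitational cross section obeys the sharp bound (13).

These results concern linear theory. A generic polar wave makes the perturbation either discontinuous or unbounded at the throat, and only a nonlinear analysis can decide which description, if either, is realized. Result 3 makes no statement at the exceptional frequencies, where resonances can occur. We have also not treated the branch of solutions with divergent background curvature, whose behavior at the throat is different.
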